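\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introA}{Theorem \ref{th:gap}}
\newtheorem*{introB}{Theorem \ref{th:proper}}
\newtheorem*{introC}{Theorem \ref{th:examples}}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dA}{\,d\mathcal A}
\newcommand{\Au}{\mathcal A_\mu}
\newcommand{\dAu}{\,d\mathcal A_\mu}
\DeclareMathOperator{\Ind}{Index_{1^\perp}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[The Index Gap in Gaussian Space]{The Sharp Index Gap for the Isoperimetric Problem in Gaussian Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

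\begin{abstract}
We consider complete, two-sided, immersed hypersurfaces $\Sigma^n\subset\R^{n+1}$ that are critical for Gaussian area under a Gaussian volume constraint. We show that a non-planar $\Sigma$ has volume preserving index at least $n+1$, which is sharp. For $n\le3$ we need no hypothesis of properness or area growth, because we prove that finite index implies properness and finite Gaussian area. For $n\geq4$ we assume an exponential bound on area growth, which holds for every proper immersion.

We then disprove the natural rigidity statement. For every $n\ge2$ there are properly embedded examples of index exactly $n+1$ that are neither spheres nor cylinders. They are centrally symmetric, and they are stable for the symmetric Gaussian isoperimetric problem.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\mathcal A$ denote Euclidean area on an immersed hypersurface $\Sigma^n\subset\R^{n+1}$, and let $d\Au=e^{-|x|^2/2}\dA$ be Gaussian area. Throughout, $\Sigma$ is smooth, connected, complete and without boundary, and it carries a unit normal $N$. It is critical for $\Au$ among variations that preserve Gaussian volume exactly when
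\begin{equation}\label{eq:curv}
H=\la x,N\ra+C
\end{equation}
for a constant $C$. Solutions are often called $\lambda$-hypersurfaces, and those with $C=0$ are the self-shrinkers of mean curvature flow. The second variation is
\begin{equation}
Q(u,v)=\int_\Sigma\big(\la\nabla u,\nabla v\ra-(1+|A|^2)uv\big)\dAu .
\end{equation}
We write $\Index Q$ for the index of $Q$ on $C_0^\infty(\Sigma)$, and $\Ind Q$ for its index on the subspace where $\int_\Sigma u\dAu=0$. We call $\Sigma$ stable if $\Ind Q=0$.

McGonagle and Ross \cite{MR} studied proper immersions with $\Au(\Sigma)<\infty$. They proved that a non-planar solution has $\Ind Q\ge2$, and that it splits off a linear factor of dimension at least $n+1-\Ind Q$ if $\Ind Q\le n$. Our main result shows that the case $\Ind Q\le n$ never occurs. In $\R^3$ and $\R^4$ it also removes both of their global hypotheses.

\begin{introA}
Let $\Sigma^n\subset\R^{n+1}$ satisfy \eqref{eq:curv}. If $n\ge4$, assume that the intrinsic balls about some point satisfy $\Au(B^\Sigma_r)=O(e^{\beta r})$ for some $\beta<2$. Then either $\Sigma$ is a hyperplane, or
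\[
\Ind Q\ge n+1 .
\]
\end{introA}

In particular, hyperplanes are the only complete stable solutions when $n\le3$. The bound is attained by round spheres and cylinders of suitable radii (Remark \ref{rm:cyl}). Properness and finite Gaussian area are equivalent for solutions of \eqref{eq:curv} by \cite{AR,AM}, so the theorem covers proper immersions in every dimension.

Alencar and Rocha \cite{AR} extended the theorem of \cite{MR} to shrinking Ricci solitons, still assuming finite weighted area. In Gaussian space their lower bound is $n+1$ minus the dimension of the linear factor. For proper self-shrinkers, the bound $n+1$ follows from the theorem of Impera \cite{Impera} that $\Index Q\ge n+2$, with equality only for round spheres and cylinders.

Once the area is known to be finite, the proof of Theorem \ref{th:gap} is short. We add the linear functions on the Euclidean factor to the test functions of \cite{MR}. Most of the work goes into the following result.

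\begin{introB}
Let $n\le3$, and let $\Sigma^n\subset\R^{n+1}$ satisfy \eqref{eq:curv}. If $\Ind Q<\infty$, then $\Au(\Sigma)<\infty$ and $\Sigma$ is properly immersed.
\end{introB}

The case $n=2$, $C=0$ is due to Alencar, Silva Neto and Zhou \cite{ASZ}. The theorem is a Gaussian counterpart of do Carmo's question on constant mean curvature hypersurfaces of finite index; see \cite{ENR,Cheng}, and \cite{Wang,Niu} for recent progress. Like Schoen and Yau \cite{SY}, we combine stability with Bochner's formula. The difficulty here is that the Bakry--\'Emery Ricci tensor of $\Sigma$ is $g+CA-A^2$, and the term $CA$ has no sign. We therefore conjugate the weight away, work with positive solutions of a Schr\"odinger equation, and prove an integral estimate in which $C$ does not appear.

Impera's theorem suggests that only round spheres and cylinders should have $\Ind Q=n+1$. For curves this is true, as we deduce from a recent theorem of Milman \cite{Milman} in Proposition \ref{pr:curves}. In every higher dimension it is false.

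\begin{introC}
Let $1\le k\le n-1$. For every sufficiently small $C>0$ there is a properly embedded solution $\Sigma_C\subset\R^{n+1}$ of \eqref{eq:curv} with the following properties.
\begin{enumerate}
\item It is diffeomorphic to $\R^{n-k}\times S^k$, is invariant under $O(n-k)\times O(k+1)$, and does not split off a line.
\item $\Ind Q=n+1$.
\item $Q(u,u)\ge0$ for every even $u\in C_0^\infty(\Sigma_C)$ with $\int u\dAu=0$.
\end{enumerate}
\end{introC}

Non-cylindrical rotational solutions diffeomorphic to $\R\times S^{n-1}$ were first found by Cheng, Lai and Wei \cite{CLW}, using a shooting method. Their theorem does not address the index. We use a Lyapunov--Schmidt reduction, which works for all $k$ and gives the asymptotics needed to compute it.

Part (3) bears on the conjecture that round cylinders minimize Gaussian area among centrally symmetric sets of given volume; see \cite{Heilman}. Milman \cite{Milman} proved this in the plane by showing that the remaining competitors are unstable. We do not claim that $\Sigma_C$ is a minimizer. It does show that stability alone cannot single out the cylinders in $\R^{n+1}$ when $n\ge2$.

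Two questions are left open. We do not know whether the growth hypothesis can be dropped for $n\ge4$, and we do not classify all solutions of index $n+1$ for $n\geq2$.

\subsection{Conventions and Notation}
We use $A(X,Y)=\la\nabla_XN,Y\ra$ and $H=\Div N$. The weight in \cite{MR} is $e^{-|x|^2/4}$. A dilation by $\sqrt2$ passes between the two normalizations and does not change the index. The Jacobi operator is
\[
L=\mathcal L+|A|^2+1,\qquad \mathcal L=\Delta-\nabla_{x^T},
\]
and $\nu$ is called an eigenvalue if $Lu=-\nu u$. The letter $\Lambda$ denotes a positive constant that may change from line to line. By completeness there are compactly supported Lipschitz functions $0\le\phi_i\le1$ that increase to $1$ and satisfy $|\nabla\phi_i|\le1/i$. We fix such a sequence.

\subsection{Structure of This Paper}
Section \ref{sc:second} collects facts about $Q$. Section \ref{sc:est} proves the integral estimate, and Section \ref{sc:proper} deduces Theorem \ref{th:proper} from it. Section \ref{sc:gap} proves the index bound, and Section \ref{sc:equality} treats the case of equality. Appendix \ref{sc:ode} solves a linear equation used in the construction of $\Sigma_C$.

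\section{The Second Variation}\label{sc:second}

Let $\Sigma$ satisfy \eqref{eq:curv}. The volume constraint is one linear condition, so
\begin{equation}\label{eq:indices}
\Index Q-1\le\Ind Q\le\Index Q .
\end{equation}
If the index is finite, there is a compact set $K$ such that
\begin{equation}\label{eq:outside}
Q(u,u)\ge0\qquad\text{for all }u\in C^\infty_0(\Sigma\setminus K).
\end{equation}
Otherwise there would be infinitely many disjointly supported functions with $Q(u,u)<0$.

Let $\mathcal H$ be the space of functions with $\int(|\nabla u|^2+(1+|A|^2)u^2)\dAu<\infty$. Multiplying by $\phi_i$ and smoothing shows that $C_0^\infty(\Sigma)$ is dense in $\mathcal H$. Hence $\Index Q$ may be computed on $\mathcal H$. We also recall from \cite{CM,MR} that
\begin{equation}\label{eq:transl}
L\la b,N\ra=\la b,N\ra\qquad\text{for all }b\in\R^{n+1}.
\end{equation}

To remove the weight, define
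\[
\psi=\frac{|x|^2-C^2}{4}-\frac n2,\qquad q=|A|^2-\frac{H^2}4 .
\]
Thus $d\Au=c\,e^{-2\psi}\dA$ for a constant $c>0$.

\begin{lemma}
We have
\begin{equation}\label{eq:psi}
|\nabla\psi|^2-\Delta\psi=\psi+\frac{H^2}4 .
\end{equation}
Consequently, for compactly supported $u=e^\psi v$,
\begin{align}
\int_\Sigma|\nabla u|^2\dAu&\ge\int_\Sigma\psi u^2\dAu,\label{eq:tight}\\
Q(u,u)&=c\int_\Sigma\big(|\nabla v|^2+(\psi-1-q)v^2\big)\dA.\label{eq:conj}
\end{align}
\end{lemma}

\begin{proof}
Put $h=\la x,N\ra$. Then $4|\nabla\psi|^2=|x|^2-h^2$ and $2\Delta\psi=n-Hh$, while \eqref{eq:curv} gives $2Hh-h^2=H^2-C^2$. This proves \eqref{eq:psi}. Integrating by parts,
\[
\int|\nabla u|^2\dAu=c\int|\nabla v+v\nabla\psi|^2\dA=c\int\Big(|\nabla v|^2+\Big(\psi+\frac{H^2}4\Big)v^2\Big)\dA,
\]
and the other two claims follow.
\end{proof}

The next lemma is a standard growth argument; compare \cite{Brooks,IR}.

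\begin{lemma}\label{lm:growth}
If the index is finite and $\Au(B_r^\Sigma)=O(e^{\beta r})$ with $0\le\beta<2$, then $\int_\Sigma(1+|A|^2)\dAu<\infty$.
\end{lemma}

\begin{proof}
Fix $\theta\in(\beta/2,1)$ and let $\eta_j=\min\{1,e^{\theta(j-r)}\}$, where $r$ is the intrinsic distance to the center. Then $\eta_j\in L^2(\Au)$ and $|\nabla\eta_j|\le\theta\eta_j$. Let $\chi$ be smooth, zero near $K$, and equal to $1$ outside a compact set. Use $\chi\eta_j\phi_i$ in \eqref{eq:outside} and let $i\to\infty$. For large $j$ this gives
\[
\int(1-\theta^2+|A|^2)\chi^2\eta_j^2\dAu\le\int|\nabla\chi|^2\dAu .
\]
Now let $j\to\infty$.
\end{proof}

\section{An Integral Gradient Estimate}\label{sc:est}

In this section $n\le3$. We begin with a curvature inequality of the bi-Ricci type used in \cite{ShenYe,ENR,Cheng}.

\begin{lemma}\label{lm:alg}
We have $H^2/4\le3q$, and $\Ric(e,e)+\frac34q\ge0$ for every unit vector $e$.
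\end{lemma}

\begin{proof}
The first claim is $H^2\le3|A|^2$. Since $\Ric=HA-A^2$, it is enough to check the second when $e$ is a principal direction. Let $a$ be its principal curvature and let $b=H-a$. Then $\Ric(e,e)=ab$ and $|A|^2\ge a^2+b^2/2$. So
\[
\Ric(e,e)+\tfrac34q\ge\tfrac1{16}(9a^2+10ab+3b^2)\ge0.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:est}
There is an absolute constant $\Lambda_0$ with the following property. Let $\Sigma^n$, $n\le3$, satisfy \eqref{eq:curv}, and suppose that $Q\ge0$ on $C_0^\infty(\Omega)$ for an open set $\Omega\subset\Sigma$. Let $\epsilon\ge0$, and let $\rho>0$ solve $\Delta\rho=(\psi+\epsilon)\rho$ on $\Omega$. Then every Lipschitz $\eta\ge0$ with compact support in $\Omega$ satisfies
\begin{equation}\label{eq:est}
\int\big(1+|\nabla\log\rho|^4\big)\rho\,\eta^4\dA\le\Lambda_0\int\rho\,|\nabla\eta|^4\dA .
\end{equation}
\end{theorem}

\begin{proof}
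Put $w=\log\rho$, $t=|\nabla w|$ and $V=\psi+\epsilon$. Then
\[
\Delta w=V-t^2,\qquad \nabla V=\nabla\psi,\qquad \psi\le V.
\]
Write $[f]=\int f\rho\,\eta^4\dA$, and set
\[
M=[1],\quad T=[t^2],\quad G=[t^4],\quad S=[V^2],\quad P=[Vt^2].
\]
All terms containing $\nabla\eta$ will be controlled by
\[
\mathcal E=\int\rho\big(\eta^3|\nabla\eta|\Theta^{3/4}+\eta^2|\nabla\eta|^2\Theta^{1/2}\big)\dA,\qquad
\Theta=1+t^4+V^2+|\nabla\psi|^2+|\nabla^2w|^2 .
\]
In this proof $a\lesssim b$ means $a\le b+\Lambda\mathcal E$ with $\Lambda$ absolute, and $a\approx b$ means $|a-b|\le\Lambda\mathcal E$. Our aim is to show that $[\Theta]\lesssim0$.

\emph{Step 1: integration by parts.} If a smooth vector field satisfies $|Y|\le\Theta^{3/4}$, then the divergence theorem applied to $\rho\eta^4Y$ gives $[\Div Y+\la\nabla w,Y\ra]\approx0$. The choices $Y=\nabla w$, $t^2\nabla w$ and $V\nabla w$ give
\begin{equation}\label{eq:ibp}
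[V]\approx0,\qquad[\nabla^2w(\nabla w,\nabla w)]\approx-\tfrac12P,\qquad[\la\nabla\psi,\nabla w\ra]\approx-S.
\end{equation}
The choice $Y=\nabla\psi$, together with \eqref{eq:psi}, \eqref{eq:ibp} and Lemma \ref{lm:alg}, gives
\begin{equation}\label{eq:gradpsi}
[|\nabla\psi|^2]\approx S+[\psi+H^2/4]\lesssim S+3[q].
\end{equation}
For $Y=\frac12\nabla t^2$, Bochner's formula reads
\[
\Div Y+\la\nabla w,Y\ra=|\nabla^2w|^2+\Ric(\nabla w,\nabla w)+\la\nabla\psi,\nabla w\ra-\nabla^2w(\nabla w,\nabla w).
\]
Therefore
\begin{equation}\label{eq:bochner}
[|\nabla^2w|^2+\Ric(\nabla w,\nabla w)]\approx S-\tfrac12P .
\end{equation}

\emph{Step 2: stability.} Use $v=F\rho^{1/2}\eta^2$ in \eqref{eq:conj}, where $F=1$ or $F=t$. Since $|\nabla t|\le|\nabla^2w|$ almost everywhere, in both cases
\[
[(1+q)F^2]\lesssim\big[\,|\nabla F+\tfrac12F\nabla w|^2+VF^2\big].
\]
By \eqref{eq:ibp}, the two cases become
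\begin{align}
M+[q]&\lesssim\tfrac14T,\label{eq:st1}\\
T+[qt^2]&\lesssim[|\nabla t|^2]+\tfrac12P+\tfrac14G.\label{eq:st2}
\end{align}
Expanding the square below and using \eqref{eq:ibp}, \eqref{eq:gradpsi} and \eqref{eq:st1}, we find
\begin{equation}\label{eq:S}
S+[|\nabla w+\nabla\psi|^2]\lesssim T+3[q]\lesssim\tfrac74T-3M .
\end{equation}
Next add $\frac34$ times \eqref{eq:st2} to \eqref{eq:bochner}. Lemma \ref{lm:alg} lets us drop the curvature terms, leaving
\begin{equation}\label{eq:hess}
\big[|\nabla^2w|^2-\tfrac34|\nabla t|^2\big]+\tfrac34T\lesssim S-\tfrac18P+\tfrac3{16}G .
\end{equation}

\emph{Step 3: the Hessian.} Where $t>0$, take an orthonormal frame with $e_1=\nabla w/t$, so that $|\nabla t|^2=\sum_jw_{1j}^2$. Since $n-1\le2$,
\begin{align*}
|\nabla^2w|^2-\tfrac34|\nabla t|^2&\ge\tfrac14w_{11}^2+\tfrac12(\Delta w-w_{11})^2\\
&\ge\tfrac16(\Delta w)^2-\tfrac13t^2\Delta w+\tfrac12\nabla^2w(\nabla w,\nabla w)-\tfrac1{12}t^4 .
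\end{align*}
The last two expressions differ by $\frac34(w_{11}-\frac23\Delta w-\frac13t^2)^2$. The resulting bound also holds almost everywhere on $\{t=0\}$, because there $\nabla t=0$ almost everywhere and $|\nabla^2w|^2\ge(\Delta w)^2/3$. Integrating it gives
\[
\tfrac5{12}G-\tfrac{11}{12}P+\tfrac16S\lesssim\big[|\nabla^2w|^2-\tfrac34|\nabla t|^2\big].
\]
We insert this in \eqref{eq:hess} and multiply by $48$:
\begin{equation}\label{eq:main}
11G-38P+36T\lesssim40S .
\end{equation}

\emph{Step 4: conclusion.} Let $y=t^2-\frac{19}{11}V$, so that $[y]\approx T$. Since $94^2<4\cdot11\cdot201$ and $19^2<11\cdot33$,
\[
94y-201\le11y^2\le11t^4-38Vt^2+33V^2 .
\]
Using \eqref{eq:main} and then \eqref{eq:S}, we obtain
\[
94T-201M\lesssim11G-38P+33S\lesssim73S-36T\lesssim\tfrac{367}4T-219M .
\]
That is, $\frac94T+18M\lesssim0$.

Now \eqref{eq:S} gives $S\lesssim0$ and $[|\nabla\psi|^2]\lesssim0$. Because $38|P|\le G+361S$, inequality \eqref{eq:main} gives $G\lesssim0$, and then $|P|\lesssim0$. Finally \eqref{eq:hess} gives $[|\nabla^2w|^2]\lesssim0$. Hence $[\Theta]\le\Lambda\mathcal E$. By Young's inequality,
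\[
[\Theta]\le\tfrac12[\Theta]+\Lambda\int\rho|\nabla\eta|^4\dA,
\]
which implies \eqref{eq:est}.
\end{proof}

\section{Finite Index Implies Finite Area}\label{sc:proper}

We apply Theorem \ref{th:est} to a family of solutions $\rho_\epsilon$ on the complement of a compact set. They are integrable when $\epsilon$ is large, and the estimate lets us lower $\epsilon$ to zero in steps of a definite size. We then compare $\rho_0$ with the Gaussian weight.

\begin{theorem}\label{th:proper}
Let $n\le3$, and let $\Sigma^n\subset\R^{n+1}$ satisfy \eqref{eq:curv}. If $\Ind Q<\infty$, then $\Au(\Sigma)<\infty$ and $\Sigma$ is properly immersed.
\end{theorem}

\begin{proof}
We may assume that $\Sigma$ is noncompact. Choose a nonempty smooth compact domain $K$ as in \eqref{eq:outside} and put $\Omega=\Sigma\setminus K$. Every component of $\Omega$ is adjacent to $\partial K$. Fix $\chi\in C_0^\infty(\Sigma)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. In this proof $L^p$ means $L^p(\Omega,\mathcal A)$.

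\emph{Step 1: the solutions.} Exhaust $\Sigma$ by smooth compact domains $K_j$ whose interiors contain the support of $\chi$. By \eqref{eq:conj} and $q\ge0$, the first Dirichlet eigenvalue of $-\Delta+\psi$ on $K_j\setminus K$ is at least $1$. So for $\epsilon>-1$ the operator $-\Delta+\psi+\epsilon$ satisfies the maximum principle there, and we can solve
\[
\Delta\rho_{\epsilon,j}=(\psi+\epsilon)\rho_{\epsilon,j},\qquad\rho_{\epsilon,j}=1\text{ on }\partial K,\qquad\rho_{\epsilon,j}=0\text{ on }\partial K_j .
\]
These functions are nonnegative, increasing in $j$, and decreasing in $\epsilon$. They satisfy
\[
(1+\epsilon)\|\rho_{\epsilon,j}-\chi\|_{L^2}\le\|(\Delta-\psi-\epsilon)\chi\|_{L^2}.
\]
By elliptic estimates they converge smoothly on compact subsets of $\overline\Omega$ to a solution $\rho_\epsilon\in L^2$. It equals $1$ on $\partial K$, and it is positive by the strong maximum principle.

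Let $\epsilon,\epsilon'>-1$ and $0<\theta<1$, and put $\epsilon''=(1-\theta)\epsilon+\theta\epsilon'$. The function $f=\rho_\epsilon^{1-\theta}\rho_{\epsilon'}^\theta$ satisfies
\[
\Delta f=\big(\psi+\epsilon''-\theta(1-\theta)|\nabla\log(\rho_\epsilon/\rho_{\epsilon'})|^2\big)f\le(\psi+\epsilon'')f .
\]
Comparing it with $\rho_{\epsilon'',j}$ gives
\begin{equation}\label{eq:logconvex}
\rho_{\epsilon''}\le\rho_\epsilon^{1-\theta}\rho_{\epsilon'}^\theta .
\end{equation}

Since $\psi$ is bounded below, $\psi+\epsilon\ge1$ for large $\epsilon$. The outward flux of $\rho_{\epsilon,j}$ through $\partial K_j$ is nonpositive, so for such $\epsilon$,
\[
\int\rho_{\epsilon,j}\dA\le\int\Delta\rho_{\epsilon,j}\dA\le\int_{\partial K}|\nabla\rho_{\epsilon,j}| .
\]
The right side is bounded in $j$. Thus $\rho_\epsilon\in L^1$ for large $\epsilon$.

\emph{Step 2: improving integrability.} Fix $\delta\in(0,1)$ with $27\Lambda_0(\delta/4)^4\le\frac12$. We claim that if $\epsilon\ge0$ and $\rho=\rho_\epsilon\in L^{1+\delta}$, then
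\begin{equation}\label{eq:L1}
\int_\Omega(1+t^4)\rho\dA<\infty,\qquad\text{where }t=|\nabla\log\rho| .
\end{equation}
Take $\eta=(1-\chi)\phi_i\min\{1,(j\rho)^{\delta/4}\}$. Then
\[
|\nabla\eta|^4\le27\big(|\nabla\chi|^4+i^{-4}(j\rho)^\delta+(\delta/4)^4t^4\eta^4\big).
\]
The last term is absorbed by the left side of \eqref{eq:est}, so
\[
\int(1+t^4)\rho\,\eta^4\dA\le54\Lambda_0\int_\Omega\big(\rho|\nabla\chi|^4+i^{-4}j^\delta\rho^{1+\delta}\big)\dA .
\]
Let $i\to\infty$ and then $j\to\infty$. Since $\rho$ is smooth and positive up to $\partial K$, this proves \eqref{eq:L1}.

\emph{Step 3: lowering $\epsilon$.} Define $\theta\in(0,1)$ by $1-\theta/2=1/(1+\delta)$. Suppose that $\epsilon\ge0$ and $\rho_\epsilon\in L^1$. We know that $\rho_{-1/2}\in L^2$. So \eqref{eq:logconvex} and H\"older's inequality give $\rho_{(1-\theta)\epsilon-\theta/2}\in L^{1+\delta}$. By monotonicity in the parameter, $\rho_{\tilde\epsilon}\in L^{1+\delta}$ for $\tilde\epsilon=\max\{0,\epsilon-\theta/2\}$. By Step 2, $\rho_{\tilde\epsilon}$ satisfies \eqref{eq:L1}, and in particular it lies in $L^1$. After finitely many repetitions we find that $\rho_0$ satisfies \eqref{eq:L1}. Hence $\rho_0$ and $|\nabla\rho_0|$ are in $L^1$.

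\emph{Step 4: comparison with the weight.} The function $v=e^{-\psi}$ is bounded, and so is $|\nabla v|\le\frac12|x|e^{-\psi}$. By \eqref{eq:psi}, $\Delta v\ge\psi v$. Therefore the vector field
\[
Y=\rho_0^2\nabla(v/\rho_0)=\rho_0\nabla v-v\nabla\rho_0
\]
is integrable and satisfies $\Div Y\ge0$. Take $b>\max_{\partial K}v$ and let $f=\min\{1,(v/\rho_0-b)_+\}$, which vanishes near $\partial K$. Integrating $\phi_if\Div Y\ge0$ by parts gives
\[
\int_\Omega\phi_i\rho_0^2|\nabla f|^2\dA\le\frac1i\int_\Omega|Y|\dA .
\]
So $f$ is locally constant, and hence zero. Thus $e^{-\psi}\le b\rho_0\in L^2$, which means that $\Au(\Sigma)<\infty$.

Finally, a complete hypersurface with bounded weighted mean curvature and finite weighted area is properly immersed \cite[Proposition 1.1]{AR}.
\end{proof}

\section{The Index Gap}\label{sc:gap}

\begin{theorem}\label{th:gap}
Let $\Sigma^n\subset\R^{n+1}$ satisfy \eqref{eq:curv}. If $n\ge4$, assume that the intrinsic balls about some point satisfy $\Au(B^\Sigma_r)=O(e^{\beta r})$ for some $\beta<2$. Then either $\Sigma$ is a hyperplane, or $\Ind Q\ge n+1$.
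\end{theorem}

\begin{proof}
We may assume that the index is finite and that $A\not\equiv0$. Theorem \ref{th:proper} and Lemma \ref{lm:growth} give $\int(1+|A|^2)\dAu<\infty$. So the constants and the functions $\la b,N\ra$ lie in $\mathcal H$. By \eqref{eq:transl} and density, $Q(\la b,N\ra,v)=-\int\la b,N\ra v\dAu$ for all $v\in\mathcal H$. For the test functions $u=\alpha+\la b,N\ra$ of \cite{MR}, this gives
\[
Q(u,u)=-\int u^2\dAu-\alpha^2\int|A|^2\dAu .
\]

Let $\Pi=\{a\in\R^{n+1}:\la a,N\ra\equiv0\}$. Its elements are constant tangent vector fields, and by completeness their flows give a splitting $\Sigma=\Sigma_0\times\Pi$. The measure $\Au$ is a product whose second factor is a standard Gaussian. Both $N$ and $|A|$ are independent of that factor.

For $a\in\Pi$ put $\ell=\la a,x\ra$. By Fubini's theorem, $\ell\in\mathcal H$, $Q(u,\ell)=0$, and
\[
Q(\ell,\ell)=|a|^2\Au(\Sigma)-|a|^2\int(1+|A|^2)\dAu=-|a|^2\int|A|^2\dAu .
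\]
Therefore
\[
Q(u+\ell,u+\ell)=-\int(\alpha+\la b,N\ra)^2\dAu-(\alpha^2+|a|^2)\int|A|^2\dAu .
\]
This is negative for every nonzero $(\alpha,a,b)\in\R\times\Pi\times\Pi^\perp$. So $\Index Q\ge n+2$, and \eqref{eq:indices} finishes the proof.
\end{proof}

\begin{remark}\label{rm:cyl}
Let $1\le k\le n$. On the centered cylinder $S^k_r\times\R^{n-k}$, the product of a spherical harmonic of degree $j$ and a Hermite polynomial of degree $i$ has eigenvalue
\begin{equation}\label{eq:cylspec}
\frac{j(j+k-1)-k}{r^2}+i-1 .
\end{equation}
The volume constraint removes exactly the constants. The pairs $(j,i)=(1,0)$ and $(0,1)$ give $n+1$ negative directions. Checking $(2,0)$, $(1,1)$ and $(0,2)$, we see that $\Ind Q=n+1$ exactly when $k=n$ and $r^2\le n+2$, or $k<n$ and $k\le r^2\le k+2$. Thus Theorem \ref{th:gap} is sharp, whatever the dimension of the linear factor.
\end{remark}

\section{Hypersurfaces of Index \texorpdfstring{$n+1$}{n+1}}\label{sc:equality}

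For curves, Remark \ref{rm:cyl} accounts for every case of equality. The essential input is \cite[Theorem 1.3]{Milman}: on a closed, embedded, centrally symmetric solution of \eqref{eq:curv} in $\R^2$ that is not a circle, there is an even function $f$ with $\int f\dAu=0$ and $Q(f,f)<0$.

\begin{proposition}\label{pr:curves}
If $n=1$ and $\Ind Q=2$, then $\Sigma$ is a centered circle of radius at most $\sqrt3$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:curv} shows that $He^{-|x|^2/2}$ is constant. Lines are stable, so we may take this constant to be positive. Since $H\le|x|+|C|$, the curve is bounded, and by Theorem \ref{th:proper} it is closed. Parametrize it by the normal angle $\vartheta\in\R/2\pi j\mathbb Z$. Then $H''+H-C=1/H$ and $Lu=H^2u''+(1+H^2)u$. In particular $LH'=0$.

By periodic Sturm--Liouville theory, the eigenvalues satisfy $\nu_0<\nu_1\le\nu_2<\nu_3\le\nu_4<\cdots$, and eigenfunctions for $\nu_{2i-1}$ and $\nu_{2i}$ have exactly $2i$ zeros. By \eqref{eq:indices}, $\nu_3\ge0$. Since $\cos\vartheta$ and $\sin\vartheta$ have eigenvalue $-1$, we get $j=1$ and $\nu_1=\nu_2=-1$. So $\Sigma$ is convex and embedded.

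Suppose that $H$ is not constant, and let $2\pi/i$ be its least period. The equation for $H$ is autonomous and reversible, so $H'$ has exactly $2i$ zeros. Its eigenvalue is $0$, which forces $i=2$. The support function $H-C$ then has period $\pi$, so $\Sigma$ is centrally symmetric. Milman's function $f$ is even, and is therefore $Q$-orthogonal to the odd functions $\cos\vartheta$ and $\sin\vartheta$. All three have mean zero, so $\Ind Q\ge3$, a contradiction. Hence $\Sigma$ is a centered circle, and Remark \ref{rm:cyl} bounds its radius.
\end{proof}

Now fix $1\le k\le n-1$ and put $m=n-k$. When $C>0$ is small, the cylinder $\R^m\times S^k_r$ with its outward normal has $r$ slightly less than $\sqrt k$. The quadratic Hermite polynomials are then slightly unstable. We will find a second solution with the same $C$ on which they are slightly stable. From here on $\Lambda$ depends only on $n$.

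Write $x=(y,z)\in\R^m\times\R^{k+1}$, $s=|y|$ and $\sigma=1+s$. Let $(\cdot,\cdot)$ be the $L^2$ product for the standard Gaussian probability measure on $\R^m$. Put
\[
\mathcal L_0=\Delta_y-y\cdot\nabla_y,\qquad p=s^2-m .
\]
Then $(\mathcal L_0+2)p=0$ and $(p,p)=2m$. For a positive radial function $U$ on $\R^m$, we parametrize $\{|z|=U(y)\}$ by $(y,\omega)\in\R^m\times S^k$ and use the normal
\[
N=\frac{(-\nabla U,\omega)}W,\qquad W=\sqrt{1+|\nabla U|^2}.
\]

\begin{lemma}\label{lm:exist}
For small $C>0$ there is a smooth radial $U$ such that $\Sigma_C=\{|z|=U(y)\}$ satisfies \eqref{eq:curv}, the ratio $U/s$ has a positive limit as $s\to\infty$, and
\begin{equation}\label{eq:Ubounds}
U\ge\frac1\Lambda,\quad|U-\sqrt k|\le\Lambda C\sigma^2,\quad|\nabla U|\le\Lambda\min\{C\sigma,\sqrt C\},\quad|\nabla^2U|\le\Lambda C .
\end{equation}
Moreover, $(U-\sqrt k)/C\to p/4-1/2$ locally uniformly as $C\to0$.
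\end{lemma}

\begin{proof}
With primes denoting $d/ds$, equation \eqref{eq:curv} reads
\[
\frac{U''}{W^2}+\Big(\frac{m-1}s-s\Big)U'+U-\frac kU+CW=0 .
\]
Multiply by $2U$ and put $Z=U^2$ and $D=4Z+Z'^2$. The equation becomes
\begin{equation}\label{eq:Z}
(\mathcal L_0+2)(Z-k)=\frac{(2+Z'')Z'^2}D-C\sqrt D .
\end{equation}
Let $\mathcal X\subset C^2(\R^m)$ and $\mathcal Y\subset C^0(\R^m)$ be the Banach spaces of radial functions with norms
\[
\|E\|_{\mathcal X}=\sup\Big(\frac{|E|}\sigma+|\nabla E|+\frac{|\nabla^2E|}\sigma\Big),\qquad\|g\|_{\mathcal Y}=\sup\frac{|g|}\sigma .
\]
We look for a solution of the form
\[
Z=k+C(bp-\sqrt k+E),\qquad\tfrac14\sqrt k\le b\le\sqrt k,\qquad\|E\|_{\mathcal X}\le1 .
\]
Then \eqref{eq:Z} is equivalent to
\begin{equation}\label{eq:E}
(\mathcal L_0+2)E=F,\qquad F=\frac{(2+Z'')Z'^2}{CD}+2\sqrt k-\sqrt D .
\end{equation}

Let $R=(1+C\sigma^2)^{1/2}$, so that $R\ge\max\{1,\sqrt C\sigma\}$. For small $C$, both $Z$ and $D$ lie between $R^2/\Lambda$ and $\Lambda R^2$. Also
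\[
|Z'|\le\Lambda C\sigma,\qquad|2+Z''|\le\Lambda R,\qquad|D-4k|\le\Lambda C\sigma^2 .
\]
Regarding $F$ as a function of $(Z,Z',Z'')$, we deduce
\begin{equation}\label{eq:F}
|F|\le\frac{\Lambda C\sigma^2}R,\qquad|\partial_ZF|\le\frac\Lambda R,\qquad|\partial_{Z'}F|\le\frac{\Lambda\sigma}R,\qquad|\partial_{Z''}F|\le\Lambda .
\end{equation}
Hence $\|F\|_{\mathcal Y}\le\Lambda\sqrt C$. As a map into $\mathcal Y$, $F$ is Lipschitz in $E$ with constant $\Lambda C$, and Lipschitz in $b$ with constant $\Lambda\sqrt C$.

Lemma \ref{lm:ode} provides a bounded right inverse $\mathcal G:\{g\in\mathcal Y:(g,p)=0\}\to\mathcal X$ of $\mathcal L_0+2$. Fix $g_0\in\mathcal Y$ with $(g_0,p)=1$. For small $C$, the map $E\mapsto\mathcal G(F-(F,p)g_0)$ is a contraction of the closed unit ball of $\mathcal X$. Its fixed point depends continuously on $b$ and satisfies $\|E\|_{\mathcal X}\le\Lambda\sqrt C$. It solves \eqref{eq:E} provided that $(F,p)=0$.

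If $C\to0$ and $b\to b_0$, then at the fixed point
\[
\frac FC\to\frac{2b_0^2s^2}k-\frac{b_0p}{\sqrt k}+1
\]
pointwise. By \eqref{eq:F} and dominated convergence,
\[
\frac{(F,p)}C\to\frac{2mb_0}k\big(2b_0-\sqrt k\big).
\]
This limit has opposite signs at the two ends of the interval for $b$. So for small $C$ we can choose $b=b_C$ with $(F,p)=0$, and any such choice satisfies $b_C\to\sqrt k/2$.

The function $U=\sqrt Z$ is smooth by elliptic regularity, and $U/s\to\sqrt{Cb_C}$ as $s\to\infty$. The bound on $E$ gives $|\nabla^2Z|\le\Lambda CR$. Together with the bounds on $Z$ and $Z'$, this gives \eqref{eq:Ubounds}. Finally,
\[
\frac{U-\sqrt k}C=\frac{b_Cp-\sqrt k+E}{U+\sqrt k}\to\frac p4-\frac12.\qedhere
\]
\end{proof}

On $\Sigma_C$ there are $k$ principal curvatures equal to $1/(UW)$, and the others are bounded by $|\nabla^2U|$. So $|A|\le\Lambda$, and
\begin{equation}\label{eq:A}
\big||A|^2-1\big|\le\Lambda C\sigma^2,\qquad\frac{|A|^2-1}C\to\frac{1-p/2}{\sqrt k}\quad\text{pointwise}.
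\end{equation}
Rotations preserve \eqref{eq:curv}. Those in the $y_iz_j$-planes give $m(k+1)$ independent solutions of $Lu=0$ in $\mathcal H$, namely
\[
J_{ij}=\frac{1+UU'/s}W\,y_i\omega_j .
\]

\begin{lemma}\label{lm:spec}
For small $C>0$, the spectrum of $L$ on $\Sigma_C$ is discrete. It consists of a simple eigenvalue close to $-2$, the eigenvalue $-1$ with eigenspace $\{\la b,N\ra:b\in\R^{n+1}\}$, the eigenvalue $0$ with eigenspace spanned by the $J_{ij}$, and eigenvalues that are at least $C/(2\sqrt k)$.
\end{lemma}

\begin{proof}
On $\R^m\times S^k$, the metric, the measure and the potential of $\Sigma_C$ converge locally uniformly to those of the cylinder $\R^m\times S^k_{\sqrt k}$. Also $d\Au\le\Lambda e^{-s^2/2}\,dy\,d\omega$. By \eqref{eq:tight} and $|A|\le\Lambda$,
\begin{equation}\label{eq:compact}
\int(|\nabla u|^2+s^2u^2)\dAu\le\Lambda\Big(Q(u,u)+\Lambda\int u^2\dAu\Big)
\end{equation}
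for all $u\in\mathcal H$. With Rellich's theorem, this shows that the spectrum is discrete.

As $C\to0$, the $i$-th eigenvalue converges to that of the cylinder. Indeed, the min-max principle with compactly supported test functions bounds its upper limit. By \eqref{eq:compact}, the first $i$ orthonormal eigenfunctions subconverge weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$, with no loss of mass at infinity. Their limits are orthonormal eigenfunctions on the cylinder, and this bounds the lower limit.

By \eqref{eq:cylspec}, the nonpositive eigenvalues of the cylinder are $-2$, which is simple, $-1$, with multiplicity $n+1$, and $0$. The kernel is spanned by the functions $y_i\omega_j$ and by the quadratic polynomials $Y(y)$ with $(\mathcal L_0+2)Y=0$. On $\Sigma_C$ the functions $\la b,N\ra$ form a space of dimension $n+1$, since $U$ is not constant. They account for all eigenvalues near $-1$.

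It remains to consider a sequence $C\to0$ and unit eigenfunctions $u_C$, orthogonal to all $J_{ij}$, whose eigenvalues $\nu_C$ tend to $0$. We show that $\nu_C/C\to1/\sqrt k$ along a subsequence, which proves the lemma.

Pass to a subsequence along which $u_C$ converges as above. If $f_C$ converges pointwise and $|f_C|\le\Lambda\sigma^4$, then we may pass to the limit in $\int u_Cf_C\dAu$, because the tails are uniformly small by Cauchy--Schwarz. Applying this to $J_{ij}\to y_i\omega_j$, we see that the limit of $u_C$ is a nonzero polynomial $Y(y)$ with $(\mathcal L_0+2)Y=0$.

Equation \eqref{eq:curv} gives $\mathcal Lx=-x-CN$. Regarding $Y$ as a function on $\Sigma_C$, and taking the derivatives on the right in $\R^m$, we get
\[
LY=(|A|^2-1)Y-\frac{\nabla^2Y(\nabla U,\nabla U)}{W^2}+\frac{C\la\nabla U,\nabla Y\ra}W .
\]
By \eqref{eq:Ubounds} and \eqref{eq:A}, $|LY|\le\Lambda C\sigma^4$ and $LY/C\to(1-p/2)Y/\sqrt k$. Since $\nu_C\int u_CY\dAu=-\int u_CLY\dAu$, it follows that
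\[
\frac{\nu_C}C\to\frac1{\sqrt k}\Big(\frac{(p,Y^2)}{2(Y,Y)}-1\Big).
\]
Here $\Delta Y$ is constant and $(Y,1)=0$. Gaussian integration by parts therefore gives
\[
(p,Y^2)=(1,\Delta Y^2)=2(1,|\nabla Y|^2)=4(Y,Y).
\]
So the limit is $1/\sqrt k$.
\end{proof}

\begin{theorem}\label{th:examples}
Let $1\le k\le n-1$. For every sufficiently small $C>0$ there is a properly embedded solution $\Sigma_C\subset\R^{n+1}$ of \eqref{eq:curv} with the following properties.
\begin{enumerate}
\item It is diffeomorphic to $\R^{n-k}\times S^k$, is invariant under $O(n-k)\times O(k+1)$, and does not split off a line.
\item $\Ind Q=n+1$.
\item $Q(u,u)\ge0$ for every even $u\in C_0^\infty(\Sigma_C)$ with $\int u\dAu=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Sigma_C$ from Lemma \ref{lm:exist}. Part (1) holds by construction, since the components of $N$ are linearly independent. We claim that $Q(u,u)\ge0$ whenever $u\in\mathcal H$ is orthogonal in $L^2(\Au)$ to $1$ and to every $\la b,N\ra$. This gives $\Ind Q\le n+1$, so (2) follows from Theorem \ref{th:gap}. It also gives (3), because the functions $\la b,N\ra$ are odd.

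All norms below are those of $L^2(\Au)$. Write $1=\varphi+g$, where $\varphi$ is the projection of $1$ onto the first eigenspace. By Lemma \ref{lm:spec}, $L\le1$ on the orthogonal complement of that eigenspace. So \eqref{eq:A} gives
\[
\|g\|\le\|(L-2)g\|\le\|(L-2)1\|=\big\||A|^2-1\big\|\le\Lambda C .
\]
In particular $\|\varphi\|\ge1/\Lambda$ for small $C$.

Decompose $u=\alpha\varphi+u_0+u_+$, where $u_0$ is a combination of the $J_{ij}$ and $u_+$ lies in the positive spectral subspace. The $J_{ij}$ have mean zero, so
\[
0=\int u\dAu=\alpha\|\varphi\|^2+\int gu_+\dAu .
\]
Hence $\|\alpha\varphi\|\le\Lambda C\|u_+\|$. By Lemma \ref{lm:spec},
\[
Q(u,u)\ge-3\|\alpha\varphi\|^2+\frac C{2\sqrt k}\|u_+\|^2\ge\Big(\frac C{2\sqrt k}-\Lambda C^2\Big)\|u_+\|^2,
\]
which is nonnegative for small $C$.
\end{proof}

\appendix

\section{The Linearized Equation}\label{sc:ode}

We keep the notation of Lemma \ref{lm:exist} and its proof.

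\begin{lemma}\label{lm:ode}
There is a bounded linear map $\mathcal G:\{g\in\mathcal Y:(g,p)=0\}\to\mathcal X$ such that $(\mathcal L_0+2)\mathcal Gg=g$.
\end{lemma}

\begin{proof}
Let $\gamma=s^{m-1}e^{-s^2/2}$ and $s_0=\sqrt m+1$, and suppose that $\|g\|_{\mathcal Y}\le1$. The Volterra equation
\[
\gamma E_0'=\int_0^s\gamma\,(g-2E_0),\qquad E_0(0)=0,
\]
has a unique solution. It is a radial $C^2$ solution of $(\mathcal L_0+2)E_0=g$, it depends linearly on $g$, and its $C^2$ norm on $\{s\le s_0\}$ is at most $\Lambda$.

The function $\gamma(pE_0'-p'E_0)$ vanishes at $0$ and has derivative $\gamma pg$. Since $(g,p)=0$, for $s\ge s_0$ we have
\[
\Big|\Big(\frac{E_0}p\Big)'\Big|=\frac1{\gamma p^2}\Big|\int_s^\infty\gamma pg\Big|\le\frac\Lambda{s^2}.
\]
So $E_0/p$ has a limit $l$ at infinity, with $|l|\le\Lambda$ and $|E_0/p-l|\le\Lambda/s$ for $s\ge s_0$. Define $\mathcal Gg=E=E_0-lp$. Then $|E|\le\Lambda\sigma$ and $|E'|\le\Lambda$, and the equation gives $|\nabla^2E|\le\Lambda\sigma$.
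\end{proof}

\end{document}
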